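# Conical crossings, invariance of Wigner measures and the non-trapping condition

Claude

*Autonomous unpublished manuscript*

**Abstract**: *We study semi-classical Schrödinger operators with a real symmetric matrix potential whose eigenvalues cross in codimension 2, in any dimension. Wigner measures of stationary states are shown to be invariant under the flows of the ordered eigenvalues, unless they charge trajectories joining two conjugate crossing points. Under a non-conjugacy condition, it follows that the cut-off resolvent is $O(1/\varepsilon)$ if and only if each eigenvalue is non-trapping. An example shows that this equivalence is false in general.*

## 1. Introduction

This article is devoted to the operator
$$P^\varepsilon=-\frac{\varepsilon^2}{2}\Delta_q+V(q)\quad\text{on }L^2(\mathbb R^d,\mathbb C^N),\qquad d\ge2,$$
where $\varepsilon>0$ is small and $V$ is a smooth real symmetric matrix. It describes nuclear motion in the Born–Oppenheimer approximation. Suppose that $V$ equals a constant $V_\infty$ outside a compact set, and that the energy $E$ is not an eigenvalue of $V_\infty$. We ask whether, for each $\chi\in C_0^\infty(\mathbb R^d)$, there is an open interval $I\ni E$ such that for small $\varepsilon$
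$$\sup_{\operatorname{Re}z\in I,\ \operatorname{Im}z\ne0}\|\chi(P^\varepsilon-z)^{-1}\chi\|\le C/\varepsilon.\tag{1}$$

For $N=1$, estimate (1) holds exactly when no classical trajectory of energy $E$ is bounded (see [RT], [Wa], [Bu]), and trapping costs at least a logarithm [BBR]. Jecko [J2] proved, under structural assumptions, that for crossings of codimension 1 the right criterion is non-trapping for each eigenvalue (see also [DFJ]).

The generic crossings of real symmetric matrices have codimension 2, and there the question has, to our knowledge, remained open. Jecko [J1] found a geometric obstruction to the escape functions used in Mourre theory. Fermanian Kammerer and Rousse [FR1] obtained a sufficient condition, which requires the escape of all trajectories, including those that change mode at a crossing. Since Landau–Zener transitions do transfer energy between modes, one could expect this stronger condition to be necessary.

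We show that it is not. Non-trapping for each eigenvalue is the exact criterion, provided that trapped trajectories cross transversally and contain no consecutive conjugate crossing points. We also show that the criterion can fail when they contain such points. A comparable non-conjugacy condition appears in diffraction by cones [BW].

Our starting point is the method by which Fermanian Kammerer and Rousse [FR2], following [FG], treat a crossing of three modes. One reduces the equation to a system of ordinary differential equations, computes its scattering matrix, and separates the energy passing at distance $O(\sqrt\varepsilon)$ from the crossing from the rest. Their branching law needs mutually singular incoming measures, which cannot be assumed for a stationary state. We therefore keep the amplitudes, together with the logarithmic phase of the scattering theorem. This phase is classical ([Ze], [Ha], [CdV]) and is invisible in the transition rates. Our observation is that it acts as a lens of diverging strength, so that the uncertainty principle forbids a return to distance $O(\sqrt\varepsilon)$ after a passage without change of mode.

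The results are stated in Section 2. Section 3 contains the normal form and Section 4 the scattering estimates. They are combined in Section 5. The examples are built in the Appendix.

## 2. Main results

We first fix notation. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $V$, and $\Pi_j$ the eigenprojectors where they are simple. Set
$$H(q,p)=\tfrac12|p|^2+V(q),\qquad \Sigma_j=\{\tfrac12|p|^2+\lambda_j(q)=E\},\qquad\Sigma=\textstyle\bigcup_j\Sigma_j .$$
A point of $\Sigma$ is *simple* if $\ker(H-E)$ is a line, and *multiple* otherwise. At a point where this kernel is a plane, compress $dV(q)$ to it and take the trace-free part. This gives a linear map $\mathbb R^d\to\mathbb R^2$. The point is *conical* if this map is onto and does not vanish at $p$.

Near a conical point, the Hamiltonian flows of the two crossing eigenvalues extend uniquely to continuous flows $\Phi_j^t$ (see [FG] and Section 3). A *connection* is a segment of an orbit of some $\Phi_j$ whose ends are conical and whose other points are simple.

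Near an interior point of a connection lie two hypersurfaces of $T^*\mathbb R^d$. The first, $\{f_{\rm out}=0\}$, consists of the orbits of all nearby energies issued from the crossing near the first end. The second, $\{f_{\rm in}=0\}$, consists of those reaching the crossing near the second end. The connection is *conjugate* if $\{f_{\rm out},f_{\rm in}\}=0$ on it. For $d=2$ this says that its ends are conjugate points in the usual sense.

**Theorem 1.** *Let $V$ be any smooth real symmetric potential. Let $(u^\varepsilon)$ be bounded in $L^2_{\rm loc}$, with $(P^\varepsilon-E_\varepsilon)u^\varepsilon=o(\varepsilon)$ in $L^2_{\rm loc}$ for real numbers $E_\varepsilon\to E$, and let $\mu$ be a Wigner measure of $(u^\varepsilon)$. Suppose that $\operatorname{supp}\mu$ is compact, that its multiple points are conical, and that $\mu$ does not charge the union of the conjugate connections. Then $\mu$ does not charge the multiple points, $\mu=\sum_j\mu_j\Pi_j$, and each $\mu_j$ is invariant under $\Phi_j^t$.*

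This applies in particular to eigenfunctions of confining potentials.

A *generalized trajectory* is a locally Lipschitz curve in $\Sigma$ satisfying, almost everywhere,
$$\dot q=p,\qquad\dot p=-\operatorname{tr}(\varrho\,\nabla V(q)),$$
where $\varrho(t)\ge0$ has trace 1 and range in $\ker(H-E)$. The set of allowed velocities is convex, compact and upper semicontinuous, so locally uniform limits of such curves are again generalized trajectories. If all its multiple points are conical, such a curve follows the flows $\Phi_j$ and may change $j$ at isolated times. Let $\Gamma$ be the union of the generalized trajectories that are defined and bounded on $\mathbb R$.

**Theorem 2.** *Let $V=V_\infty$ outside a compact set, and let $E$ not be an eigenvalue of $V_\infty$. Suppose that the multiple points of $\Gamma$ are conical and that no connection contained in $\Gamma$ is conjugate. Then (1) holds if and only if*

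**(NT)** *no flow $\Phi_j$ has a bounded orbit in $\Sigma_j$.*

**Theorem 3.** *For $d=N=2$ and $E=1/2$ there are two potentials, constant outside a compact set, with the following properties. Their eigenvalues cross at exactly two points, both conical, (NT) holds, and $\Gamma\neq\emptyset$. Estimate (1) is true for the first potential and false for the second.*

Thus the condition $\Gamma=\emptyset$ is not necessary for (1), and (NT) alone is not sufficient. Theorem 2 assumes nothing about the crossings outside $\Gamma$. We do not treat tangential crossings inside $\Gamma$, and we do not give a general criterion when $\Gamma$ contains conjugate connections.

## 3. Normal form

We work in space-time with $\mathcal P=\varepsilon D_t+P^\varepsilon$, whose symbol is $\tau+H$. A *solution* is a family $w^\varepsilon$, bounded in $L^2_{\rm loc}$, with $\mathcal Pw^\varepsilon=o(\varepsilon)$ in $L^2_{\rm loc}$. We write $S$ for the set of characteristic points lying above conical points of any energy near $E$. Put
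$$L(s,y)=\begin{pmatrix}s&y\\y&-s\end{pmatrix}.$$

### 3.1. The microlocal normal form

**Proposition 4.** *Near each point of $S$ there are symplectic coordinates $(s,y,z;\sigma,\xi,\zeta)$, with $z\in\mathbb R^{d-1}$, and a smooth invertible real matrix $A$, such that*
$${}^tA\,(\tau+H)\,A=\operatorname{diag}\big(\sigma-L(s,y),\,D\big),\qquad D\text{ invertible}.$$

**Proof:** Call a function *flat* if all its derivatives are $O(|y|^\infty)$. Colin de Verdière [CdV] proves the stated normal form, up to a linear change of variables and a flat symmetric remainder $Y$ in the first block. His hypotheses are that the kernel has dimension 2, that the symbol is transverse to the matrices of corank 2, and that the linearized Hamiltonian field of the determinant has a pair of non-zero real eigenvalues. Here the relevant block is $a+L(\varphi_1,\varphi_2)$, with $da,d\varphi_1,d\varphi_2$ independent, $\{\varphi_1,\varphi_2\}=0$ and $\{a,\varphi\}\ne0$. So these hypotheses hold, and it remains to remove $Y$.

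Let $Q=\sigma-L+\vartheta Y$ for $0\le\vartheta\le1$. For $y\neq0$ its eigenvalues are $m_\pm=\sigma\mp\sqrt{s^2+y^2}+\text{flat}$. All their derivatives, and those of the eigenprojectors $\pi_\pm$, are bounded by powers of $1/|y|$.

Along the Hamiltonian field of $m_\pm$, the variable $s$ has speed close to 1 and $y$ changes at most by a factor 2. The first derivatives of this field are $O((s^2+y^2)^{-1/2})$, whose integral in $s$ is $O(\log(1/|y|))$. By Gronwall's lemma, all derivatives of the flow are bounded by powers of $1/|y|$. Hence the equation
$$\{g_\pm,m_\pm\}=-\operatorname{tr}(\pi_\pm Y)\quad\text{on }\{m_\pm=0\},\qquad g_\pm|_{s=0}=0,$$
has a flat solution, which we view as a function independent of $\sigma$. Since $\pm\sigma>|y|/2$ on $\{m_\pm=0\}$, a partition of unity in $\sigma/|y|$ glues $g_+$ and $g_-$ into one flat function $g$.

The matrix $G=Y+\{g,Q\}$ is flat, and $\pi_\pm G\pi_\pm$ vanishes on $\{m_\pm=0\}$. Therefore
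$$C=-\sum_\pm\frac{\pi_\pm G\pi_\pm}{2m_\pm}-\frac{\pi_+G\pi_--\pi_-G\pi_+}{m_+-m_-}$$
is flat, and $G+{}^tCQ+QC=0$. Let $\kappa_\vartheta$ be the Hamiltonian flow of $g$, and solve $\partial_\vartheta A_\vartheta=(C\circ\kappa_\vartheta)A_\vartheta$ with $A_0=\mathrm{Id}$. Then ${}^tA_\vartheta(Q\circ\kappa_\vartheta)A_\vartheta$ does not depend on $\vartheta$. $\Box$

In such a chart, $S=\{s=\sigma=y=0\}$, and the two ordered modes are the sheets $\sigma=\pm\sqrt{s^2+y^2}$. Along their orbits $s$ increases, $(y,z,\zeta)$ is constant, and $\xi$ varies by $O(|y|\log(1/|y|))$. This proves that the flows $\Phi_j$ extend uniquely and continuously.

Fix a small $s_0>0$. On each sheet, the sections $s=\pm s_0$ have coordinates $(y,z,\xi,\zeta)\in T^*\mathbb R^d$. We identify their subsets $\{y=0\}$ with $S$.

### 3.2. Traces of solutions

Fix a sequence $\varepsilon\to0$ and a free ultrafilter. Let $\mathcal L$ be the Hilbert space of bounded sequences in $L^2(\mathbb R^d_{y,z})$, with norm $\lim\|\cdot\|$ along the ultrafilter, modulo null sequences. Bounded families of operators act on $\mathcal L$.

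By symbolic calculus, $a\mapsto\operatorname{op}_\varepsilon(a)$ extends to a representation of $C_0(T^*\mathbb R^d)$ on $\mathcal L$. It therefore defines projections $\mathbf 1_X$ for Borel sets $X$, and $X\mapsto\|\mathbf 1_Xg\|^2$ is the Wigner measure of $g$. Put
$$\eta=y/\sqrt\varepsilon .$$
The multiplications by $f(\eta)$, $f\in C_0(\mathbb R)$, form a second representation, which commutes with the first. We denote by $F$ and $F_0$ its spectral projections on $\mathbb R$ and on $\{0\}$. Thus $F$ selects the energy at finite distance on the scale $\sqrt\varepsilon$.

Let $w^\varepsilon$ be a solution. Quantize Proposition 4 with a Fourier integral operator and cut off microlocally. The last $N-2$ components are $O(\varepsilon)$ by ellipticity. The first two form a function $v$ with
$$(\varepsilon D_s-L(s,y))\,v=\varepsilon f,\qquad \|f\|_{L^2}\le C .$$
Where the cut-off equals 1, we have $f=-\operatorname{op}_\varepsilon(B)v+o(1)$ with $B$ smooth and Hermitian.

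Let $U(s,s')$ be the propagator of $\varepsilon D_s-L$. It is multiplication by a unitary matrix depending on $y$. As in [FR2], Duhamel's formula gives
$$\sup_s\|v(s)\|\le C,\qquad\|v(s)-U(s,0)v(0)\|\le C|s|^{1/2}.\tag{2}$$
In particular, Wigner measures of solutions do not charge $S$.

We define the *traces*
$$a^{\rm in}=U(-s_0,0)v(0),\qquad a^{\rm out}=U(s_0,0)v(0).$$
We write them in real orthonormal eigenbases $(e_+,e_-)$ of $L(\mp s_0,y)$, smooth in $y$ and made of the canonical basis vectors at $y=0$. They are elements of $\mathcal L\otimes\mathbb C^2$.

We use the standard propagation theory at simple points ([GMMP], [SZ]). A solution has a trace on every section transverse to a simple trajectory, and the Wigner measure of this trace is the flux through the section. The traces on two sections are related, up to $o(1)$, by a microlocally unitary Fourier integral operator quantizing the Poincaré map. By (2), the Wigner measures of the components of $a^{\rm in}$ and $a^{\rm out}$, restricted to $\{y=0\}$, are the fluxes entering and leaving $S$ on each mode.

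**Lemma 5.** *Let $\gamma$ be a connection, and let $\kappa$ be the Poincaré map from the outgoing section at its first end to the incoming section at its second end. There is a microlocally unitary Fourier integral operator $M$ quantizing $\kappa$ such that*
$$\mathbf 1_{\kappa(X)}a^{\rm in}=M\,\mathbf 1_Xa^{\rm out}$$
*for all Borel sets $X\subset\{y=y\circ\kappa=0\}$ close to $\gamma$. Here the traces are taken on the mode of $\gamma$. Moreover, $\gamma$ is conjugate if and only if $\{y,y\circ\kappa\}=0$ at $\gamma$.*

**Proof:** Let $0<s_1<s_0$. Go from $s_0$ to $s_1$ with $U$, then with the true equation up to the section $-s_1$ of the second chart, then to $-s_0$ with $U$. This defines an operator $M_{s_1}$, which satisfies the identity up to $O(s_1^{1/2})$ by (2).

The model and the true equation have the same principal symbol. So all the $M_{s_1}$ quantize $\kappa$, and their principal amplitudes differ by factors $\exp(\pm i\int\langle e,Be\rangle\,ds)$, where $e$ is the eigenvector of the mode. On $y=0$ this eigenvector is constant, so these factors converge uniformly to smooth unimodular functions as $s_1\to0$. Extending the limits smoothly gives $M$.

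Finally, $y$ and $y\circ\kappa$ are defining functions of $\{f_{\rm out}=0\}$ and $\{f_{\rm in}=0\}$ in the symplectic space of trajectories. $\Box$

## 4. Scattering matrices

### 4.1. One crossing

We have $a^{\rm out}=\mathbf S\,a^{\rm in}$, where $\mathbf S$ is the matrix of $U(s_0,-s_0)$ in the eigenbases. Write
$$\int_{-s_0}^{s_0}\sqrt{s^2+y^2}\,ds=\theta(y)-y^2\log|y|,$$
where $\theta$ is smooth and even, and set
$$\Theta_\varepsilon(y)=\theta(y)-\tfrac12y^2\log(y^2+\varepsilon).$$

**Lemma 6.** *Uniformly for $y$ near $0$, we have $\mathbf S=R+T+o(1)$, where*
$$R=\begin{pmatrix}b_+(\eta)e^{i\Theta_\varepsilon/\varepsilon}&0\\0&b_-(\eta)e^{-i\Theta_\varepsilon/\varepsilon}\end{pmatrix},\qquad T=e^{-\pi\eta^2/2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
*The functions $b_\pm$ are continuous, have limits at $\pm\infty$, and satisfy $|b_\pm|^2=1-e^{-\pi\eta^2}$. On the range of $\mathbf 1_{\{y=0\}}$, the operators $R$ and $T$ commute with $F$ and with all $\mathbf 1_X$.*

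**Proof:** Rescaling $s$ by $\sqrt\varepsilon$ gives the Landau–Zener system $D_sv=L(s,\eta)v$. As $s\to\pm\infty$, the two components of its solutions are asymptotic to multiples of $e^{i\phi}$ and $e^{-i\phi}$, where $\phi=\frac12s^2+\frac12\eta^2\log|s|$. This holds locally uniformly in $\eta$. The matrix relating the coefficients at $-\infty$ and $+\infty$ is unitary and continuous in $\eta$, and its diagonal entries equal $e^{-\pi\eta^2/2}$ ([Ze], [FG]).

The function $\phi$ is even. So it cancels in the diagonal entries of $U(s_0,-s_0)$, which give $T$. It contributes $\pm\big(s_0^2/\varepsilon+\eta^2\log(s_0/\sqrt\varepsilon)\big)$ to the phases of the other two entries. For bounded $\eta$, this differs from $\pm\Theta_\varepsilon/\varepsilon$ by a continuous function of $\eta$ plus $o(1)$. This defines $b_\pm$ and proves the formula for bounded $\eta$.

For large $\eta$, use the moving real eigenbasis. The coupling is $O(|y|/(s^2+y^2))$ and the gap is $2\sqrt{s^2+y^2}$. One integration by parts shows that $\mathbf S$ is diagonal up to $O(\eta^{-2})$, with entries $\exp(\pm i(\theta-y^2\log|y|)/\varepsilon)$ up to signs depending only on $\operatorname{sgn}y$. Since
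$$(\theta-y^2\log|y|-\Theta_\varepsilon)/\varepsilon=\tfrac12\eta^2\log(1+\eta^{-2})\longrightarrow\tfrac12,$$
we obtain both the limits of $b_\pm$ and the uniformity.

Commutation with $F$ is clear. For the last claim we may, by uniform approximation, assume that $b_\pm$ have bounded derivatives. Let $\chi_\delta=\chi(y/\delta)$, where $\chi\in C_0^\infty(\mathbb R)$ equals 1 near 0. Each entry $m$ of $\chi_\delta R$ or $\chi_\delta T$ satisfies $\varepsilon|m'|\le C\delta|\log\delta|+o(1)$. Hence $\|[m,\operatorname{op}_\varepsilon(a)]\|\le C_a\delta|\log\delta|$ on $\mathcal L$. Since $\chi_\delta=1$ on the range of $\mathbf 1_{\{y=0\}}$, it suffices to let $\delta\to0$. $\Box$

### 4.2. Chains of crossings

Let $\rho_0,\dots,\rho_k\in\{y=0\}$. Let $\kappa_j$ be local canonical transformations with
$$\kappa_j(\rho_{j-1})=\rho_j,\qquad\{y,y\circ\kappa_j\}(\rho_{j-1})\ne0 .$$
Let $M_j$ be Fourier integral operators of order 0 quantizing $\kappa_j$, microsupported close enough to these points. Let $r_j=b_j(\eta)e^{\pm i\Theta_\varepsilon/\varepsilon}$, with arbitrary signs, where $b_j$ is bounded together with all its derivatives.

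**Proposition 7.** *For $k\ge1$, bounded intervals $J,J'$ and small $\delta$,*
$$\limsup_{\varepsilon\to0}\big\|\mathbf 1_{J'}(\eta)\,M_k\,r_{k-1}\chi_\delta\,M_{k-1}\cdots r_1\chi_\delta\,M_1\,\mathbf 1_J(\eta)\big\|\le C\,\frac{|J|^{1/2}|J'|^{1/2}}{|\log\delta|^{(k-1)/2}} .$$

The proof uses the theorem of Asada and Fujiwara [AF]. Let $\Psi(x,\omega,x')$ be a real phase. Suppose that the amplitude $a$ and the entries of the matrix $\partial_{(x,\omega)}\partial_{(x',\omega)}\Psi$ are bounded together with all their derivatives, and that the determinant of this matrix is bounded away from zero. Then $f\mapsto\iint e^{i\Psi}a\,f(x')\,dx'd\omega$ is bounded on $L^2$, with a norm controlled by these bounds.

**Proof:** *First step: generating functions.* By the bracket condition, $\{dy=d(y\circ\kappa_j)=0\}$ is a symplectic subspace. It is the graph of a linear symplectic map from the variables $(z,\zeta)$ at $\rho_{j-1}$ to those at $\rho_j$.

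Metaplectic operators in $z$ are unitary and commute with functions of $y$. Inserting them successively, we may assume that each of these linear maps sends $\{dz=0\}$ to a subspace transverse to $\{dz=0\}$. Then, modulo $O(\varepsilon^\infty)$, the kernel of $M_j$ is
$$\varepsilon^{-d/2}e^{i\Psi_j(y_j,z_j,y_{j-1},z_{j-1})/\varepsilon}a_j,\qquad\det\partial_{z_j}\partial_{z_{j-1}}\Psi_j\ne0 .$$
We absorb the smooth phases $\pm\theta$ into the $\Psi_j$. We extend each $\Psi_j$ outside the small support of $a_j$ so that its Hessian is almost constant and its higher derivatives are bounded.

Now rescale all variables by $\sqrt\varepsilon$. The factors $\varepsilon^{-d/2}$ disappear. The phases $\Psi_j/\varepsilon$ keep the same Hessians, and their higher derivatives and the amplitudes remain uniformly bounded.

*Second step: the logarithmic phase.* The remaining phase of $r_j$ is $\pm\frac12\eta^2\ell$, where $\ell=-\log(y^2+\varepsilon)$. On the support of $\chi_\delta$ we have $\ell\ge|\log\delta|$ for $\varepsilon\le\delta^2$. Insert next to $r_j$ a dyadic partition of unity $\sum\psi(\ell/\Lambda_j)$, with $\operatorname{supp}\psi\subset[\frac12,2]$. Only the dyadic numbers $\Lambda_j\ge\frac12|\log\delta|$ occur.

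Choose a smooth $g:\mathbb R\to[\frac14,4]$, equal to the identity on $[\frac12,2]$ and constant outside a compact set. In the term indexed by $\Lambda_j$ we may replace $\ell$ by $\ell_j=\Lambda_jg(\ell/\Lambda_j)$. For $m\geq1$ we have $\partial_\eta^m\ell_j=O(\langle\eta\rangle^{-m})$ uniformly. Hence
$$\partial_\eta^2(\tfrac12\eta^2\ell_j)=\ell_j+O(1)\in[\Lambda_j/5,\,5\Lambda_j],$$
and the higher derivatives of $\frac12\eta^2\ell_j$ are uniformly bounded.

*Third step: the $L^2$ bound.* Set $\eta_j=\Lambda_j^{-1/2}\omega_j$ for $1\le j\le k-1$. This produces the factor $\prod\Lambda_j^{-1/2}$. For fixed $\eta_0$ and $\eta_k$, we obtain an oscillatory integral operator from $L^2(dz_0)$ to $L^2(dz_k)$, with auxiliary variables $z_1,\dots,z_{k-1},\omega_1,\dots,\omega_{k-1}$.

Consider its Asada–Fujiwara matrix. The block with rows $z_1,\dots,z_k$ and columns $z_0,\dots,z_{k-1}$ is block triangular, with the invertible diagonal blocks $\partial_{z_j}\partial_{z_{j-1}}\Psi_j$. The $\omega$ block is diagonal, with entries of modulus in $[\frac15,5]$, up to $O(|\log\delta|^{-1})$. The mixed blocks are $O(|\log\delta|^{-1/2})$.

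So the theorem applies uniformly for small $\delta$, and the norm is at most $C\prod\Lambda_j^{-1/2}$. We conclude by the Cauchy–Schwarz inequality in $\eta_0\in J$, integration over $\eta_k\in J'$, and summation over the $\Lambda_j$. $\Box$

## 5. Wigner measures and resolvent estimates

We first prove Theorem 1. Outside the multiple points, the decomposition $\mu=\sum\mu_j\Pi_j$ and the invariance of $\mu_j$ are known [GMMP]. The function $w^\varepsilon=e^{-itE_\varepsilon/\varepsilon}u^\varepsilon$ is a solution, so (2) shows that $\mu$ does not charge the multiple points. It remains to compare the incoming and outgoing fluxes.

### 5.1. An equation for the traces

Translation of $t$ by $2\pi$ multiplies $w^\varepsilon$ by a unimodular constant, which can be absorbed in the operators of Lemma 5. We therefore take $t$ modulo $2\pi$. The Wigner measure of $w^\varepsilon$ is then finite and compactly supported.

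Split the part of $S$ contained in its support into finitely many Borel sets $S_\alpha$, each lying well inside a chart of Proposition 4. Put
$$\mathcal H=\bigoplus_\alpha\mathbf 1_{S_\alpha}\mathcal L\otimes\mathbb C^2 .$$
Let $a\in\mathcal H$ be the collection of incoming traces. By Lemma 6, $R$ and $T$ act on $\mathcal H$, the collection of outgoing traces is $(R+T)a$, and
$$\|R\|\le1,\qquad RF=FR,\qquad T=FT=TF.\tag{3}$$

The half-trajectories that leave $S$ and never return to it are pairwise disjoint and last for an infinite time. Since the measure is finite and invariant along them, they carry no flux. The same holds backwards in time. By hypothesis, conjugate connections carry no flux either. So almost all the flux leaving or entering $S$ runs along non-conjugate connections contained in the support.

Split these connections into countably many Borel families, on each of which Lemma 5 holds with one operator $M$ and one pair of charts. By Egorov's theorem, $M$ maps the range of $\mathbf 1_X$ isometrically into that of $\mathbf 1_{\kappa(X)}$. A connection is determined by its mode and either of its ends. Hence the operators $M\mathbf 1_X$ add up to a partial isometry $\mathcal M$ of $\mathcal H$, and
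$$a=\mathcal M(R+T)a.\tag{4}$$

**Lemma 8.** *We have $F_0\mathcal MF=0$, and $F\mathcal M(R\mathcal M)^kF=0$ for all $k\ge1$.*

**Proof:** The projections $\mathbf 1_X$ commute with $R$ and $F$, and they are transported by $\mathcal M$. It is thus enough to work on each of countably many sets of starting points on which the product is given by fixed operators $M_j$, as in Section 4.2.

By approximation, we may assume that $b_\pm$ have bounded derivatives, and replace $F$ by compactly supported functions of $\eta$. All intermediate vectors lie in the range of $\mathbf 1_{\{y=0\}}$, so we may insert $\chi_\delta$ after each $R$ without changing the product. Letting $\delta\to0$ in Proposition 7 gives the second identity. The first follows from the same proposition with a single factor $M_1$, by shrinking $J'$ to $\{0\}$. $\Box$

### 5.2. Analysis at finite distance

We claim that $Fa=0$. Let $W=\mathcal MR$, which is a contraction. Iterating (4) gives
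$$a=W^na+\sum_{k=0}^{n-1}\mathcal M(R\mathcal M)^k\,Ta .$$
By (3) and Lemma 8,
$$Fa=FW^na+F\mathcal MTa\qquad(n\ge1).\tag{5}$$

By the mean ergodic theorem, the Cesàro means of $W^n$ converge strongly to an orthogonal projection $\mathcal E$. If $g=Fg$, Lemma 8 gives $\langle W^ng,g\rangle=0$ for $n\ge2$, so $\|\mathcal Eg\|^2=0$. Thus $\mathcal EF=0$, and so $F\mathcal E=0$. Averaging (5) over $n$, we find
$$Fa=F\mathcal MT\,Fa .$$

It follows that $\|Fa\|\le\|e^{-\pi\eta^2/2}Fa\|$, which forces $Fa=F_0a$. Then
$$Fa=F_0\mathcal MF\,Ta=0$$
by Lemma 8. The claim is proved.

### 5.3. Analysis at infinity

On $\ker F$ we have $T=0$. There $R$ is an isometry which preserves each mode and commutes with the $\mathbf 1_X$. Since $a\in\ker F$, the outgoing traces $Ra$ have the same Wigner measure as $a$, mode by mode.

So the flux of $\mu_j$ leaving $S$ equals the flux entering it. In each chart, the trajectories with $y\ne0$ consist of simple points, and $S$ itself has no mass. Hence $\mu_j$ is invariant under $\Phi_j^t$, and Theorem 1 is proved. $\Box$

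### 5.4. Proof of Theorem 2

*Sufficiency.* Suppose that (1) fails. We follow Burq's argument [Bu], used for systems in [J2]. We may enlarge $\chi$ so that it equals 1 on a large ball. Along a sequence $\varepsilon\to0$ there are $u^\varepsilon=(P^\varepsilon-z_\varepsilon)^{-1}\chi f^\varepsilon$ with
$$\|\chi u^\varepsilon\|=1,\qquad\|f^\varepsilon\|=o(\varepsilon),\qquad\operatorname{Re}z_\varepsilon\to E,\qquad\operatorname{Im}z_\varepsilon>0 .$$
Taking the imaginary part of $\langle\chi f^\varepsilon,u^\varepsilon\rangle$ gives $\operatorname{Im}z_\varepsilon=o(\varepsilon)$.

Outside the ball, $u^\varepsilon$ is the free resolvent applied to a compactly supported $O(\varepsilon)$ source. So it is bounded in $L^2_{\rm loc}$, and its Wigner measure $\mu$ is outgoing far away. Commuting $P^\varepsilon$ with a radial cut-off shows that the total outgoing flux is zero. Hence $\mu$ has compact support. By ellipticity at large momenta, $\mu\neq0$.

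Write $\mu=\varrho\,m$ with $m=\operatorname{tr}\mu$. Then $(H-E)\varrho=0$. Commuting $P^\varepsilon$ with $\operatorname{op}_\varepsilon(\varphi)$, for scalar $\varphi$, gives
$$\int\big(p\cdot\nabla_q\varphi-\operatorname{tr}(\varrho\nabla V)\cdot\nabla_p\varphi\big)\,dm=0 .$$
The superposition principle [AGS, Theorem 8.2.1] states that a finite positive solution of a continuity equation with bounded Borel velocity is an average of integral curves. It applies here on every bounded time interval. By compactness, each point of $\operatorname{supp}\mu$ therefore lies on a complete generalized trajectory contained in $\operatorname{supp}\mu$. Thus $\operatorname{supp}\mu\subset\Gamma$.

Theorem 1 now applies. For some $j$, the set $\operatorname{supp}\mu_j$ is non-empty, compact and invariant under $\Phi_j$. This contradicts (NT).

*Necessity.* By Kato's smoothing theorem [Ka], estimate (1) implies
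$$\int_{\mathbb R}\|\chi e^{-itP^\varepsilon/\varepsilon}\mathbf 1_I(P^\varepsilon)f\|^2dt\le C\|f\|^2\tag{6}$$
with $C$ independent of $\varepsilon$.

Suppose that $\Phi_j$ has a bounded orbit in $\Sigma_j$. It lies in $\Gamma$, so its multiple points are conical. Take $\chi=1$ near its projection and fix $t_1>0$. By continuity, nearby orbits stay close to it on $[0,t_1]$. Those that meet a crossing during this time form a null set, so we can choose one that does not.

A coherent state polarized along $\Pi_j$ follows this orbit as $\varepsilon\to0$. Then (6) gives $t_1\le C$, which is absurd since $t_1$ is arbitrary. $\Box$

## Appendix: Two potentials with a trapped circle

We prove Theorem 3. Let $(r,\vartheta)$ be polar coordinates and $E=1/2$. Put $\mathcal V=2(E-V)-q\cdot\nabla V$. Along a generalized trajectory, the function $u=(r^2-1)/2$ satisfies
$$\dot u=q\cdot p,\qquad\ddot u=\operatorname{tr}(\varrho\,\mathcal V).\tag{7}$$

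**A diagonal potential.** Choose a smooth $m(r)$, equal to $r^2/2$ near $0$ and near infinity, with $m(1)=1/2$, $m'(1)=0$ and $m'>0$ elsewhere on $(0,\infty)$. Set $V_1=E-m/r^2$. Set $V_2=-\alpha q_2\chi_0(q)$, where $\chi_0\in C_0^\infty$ equals 1 near the unit circle and $\alpha>0$ is small and fixed.

For $V^0=\operatorname{diag}(V_1,V_2)$ we have $\mathcal V=\operatorname{diag}(m'/r,\mathcal V_2)$ with $\mathcal V_2>0$. So $u$ is convex along trajectories, and it is constant along bounded ones. By (7), these are the two uniform motions on the unit circle, with $\varrho=e_1\otimes e_1$. On this circle, $V_1-V_2=\alpha\sin\vartheta$.

**The perturbation.** Let $f(r)$ be smooth, equal to $r-1$ near 1, non-zero elsewhere, and constant near $0$ and near infinity. Let $g(\vartheta)\ge0$ vanish near $0$ and $\pi$, and let $\chi_1\in C_0^\infty(\mathbb R)$ equal 1 near 0. Set
$$V=\begin{pmatrix}V_1+g(\vartheta)(r-1)^2\chi_1\big(\frac{r-1}{\beta}\big)&c\,f(r)\\c\,f(r)&V_2\end{pmatrix},\qquad c,\beta>0 .$$
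The eigenvalues cross only at $(\pm1,0)$, and these crossings are conical. The circular motions are still generalized trajectories, so $\Gamma\ne\emptyset$. They follow the upper eigenvalue on the upper half-circle and the lower eigenvalue on the lower one.

We have $\|V-V^0\|_{C^1}=O(c+\beta\|g\|_{C^1})$. As this quantity tends to zero, bounded generalized trajectories of $V$ converge along subsequences to those of $V^0$, locally uniformly in time. So, when it is small, every trajectory in $\Gamma$ turns around close to the circle. It lies in $\Sigma_2\setminus\Sigma_1$ near $\vartheta=\pi/2$ and in $\Sigma_1\setminus\Sigma_2$ near $\vartheta=-\pi/2$. Hence (NT) holds, and $\Gamma$ consists of connections between the two crossing points, each $C^1$-close to a half-circle.

Consider such a connection, parametrized by $[0,t_*]$, and let $\Delta(t)=\min(t,t_*-t)$. We have $u=o(1)\Delta$ and $|V_1-V_2|\ge\Delta/C$. The eigenvector of the mode is therefore $e_1+O(c|u|/\Delta)$. For $g=0$, equation (7) gives
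$$|\ddot u|\le Cu^2+Cc^2|u|/\Delta .\tag{8}$$
For general $g$, linearizing (7) along a half-circle at fixed energy gives
$$\ddot u=(k(t)-2g)\,u,\qquad|k|\le Cc^2/\Delta,\tag{9}$$
where $k$ does not depend on $g$ or $\beta$. The solutions of (9) vanishing at a given end form a line, and they are the radial components of the variations through that crossing point. So the half-circle is conjugate exactly when (9) has a non-zero solution vanishing at both ends.

**The first potential.** Take $g=0$ and $c$ small. A function vanishing at both ends satisfies $|u|\le\|\dot u\|_\infty\Delta$ and $\|\dot u\|_\infty\le\int|\ddot u|$. By (8), $u=0$ on every connection in $\Gamma$, so these connections are the half-circles. The same inequalities applied to (9) show that they are not conjugate. Theorem 2 gives (1).

**The second potential.** Fix $c$ small. On each half-circle, take for $g$ a multiple of a fixed non-negative bump function. Consider the solution of (9) with $u(0)=0$ and $\dot u(0)=1$. It is positive on $(0,\pi]$ for $g=0$, and it has an interior zero when the multiple is large, by Sturm's theorem. At the first value of the multiple where positivity fails, $u(\pi)=0$. So we can make both half-circles conjugate. We then take $\beta$ small enough for (NT) to hold.

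We show that (6) fails. Follow one circular motion in space-time. The sections of Section 3 are four-dimensional, and the energy $\mathsf E=-\tau$ is a function on them. At the trajectory, $dy$ and $d\mathsf E$ span a Lagrangian plane, because $\{y=0\}$ is invariant under time translations.

This plane is preserved along each connection. Indeed $d(y\circ\kappa)$ Poisson commutes with $d\mathsf E$, and with $dy$ by conjugacy, so it belongs to the plane. The plane is also preserved by the identification of the incoming and outgoing sections at a crossing, since their energy functions agree on $y=0$.

Let $\psi^\varepsilon$ solve $\mathcal P\psi^\varepsilon=0$, with a normalized Gaussian wave packet as initial datum, centred at a simple point of the motion and polarized along $e_1$. Choose its profile so that two linear observables spanning the Lagrangian plane have standard deviation at most $\delta$ on the scale $\sqrt\varepsilon$. They commute, so this is possible.

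Up to a phase and $o(1)$, Fourier integral operators act on wave packets through the metaplectic representation of their linearization. Transport the packet by the operators of Lemma 5, exchanging the two modes at each crossing. At each of the first $n$ crossings, the resulting normalized packet $G$ satisfies $\|\eta G\|\le C_n\delta$. By Lemma 6, $\mathbf S^*$ acts on it as the exchange of modes, up to $O_n(\delta)$.

The incoming traces of $\psi^\varepsilon$ at a given point of $S$ have total norm at most $\|\psi^\varepsilon(t)\|=1$. Therefore the overlap between the trace of $\psi^\varepsilon$ and the transported packet decreases by at most $O_n(\delta)$ at each crossing. It is unchanged along connections.

For $\delta$ small depending on $n$, at least half of the mass thus stays on the circle during the first $n$ crossings, in the limit $\varepsilon\to0$. The initial datum is spectrally localized at $E$. Since $n$ is arbitrary, (6) is false, and so is (1). $\Box$
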